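\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rep}{\operatorname{rep}}

\title{Polynomial thresholds for generalized Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colours in an edge-colouring of $K_n$ in which every $p$ vertices span at least $q$ colours. Erd\H os and Gy\'arf\'as found the values of $q$ at which this function becomes linear and quadratic in $n$. We locate the threshold for every power of $n$: for each rational $0<\alpha\le 2$, the least $q$ with $f(n,p,q)=\Omega(n^{\alpha})$ is $\binom p2-p/\alpha+O_\alpha(1)$, and for real $\alpha$ the same holds with error $O_\alpha(\sqrt p)$. We also show that the exponent of the probabilistic upper bound is asymptotically correct whenever $\binom p2-q=o(p^2)$. When $\binom p2-q$ is linear in $p$ and $p$ grows with $n$, we determine $f(n,p,q)$ up to a polylogarithmic factor. All results extend to uniform hypergraphs.
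\end{abstract}

\section{Introduction}

An edge-colouring of $K_n$ is a \emph{$(p,q)$-colouring} if every set of $p$ vertices spans at least $q$ colours. How few colours can such a colouring use? The minimum is denoted by $f(n,p,q)$ and is called a generalized Ramsey number, since the case $q=2$ is the inverse of the multicolour Ramsey problem. The question goes back to Erd\H os and Shelah \cite{Erd75}, and its systematic study was started by Erd\H os and Gy\'arf\'as \cite{EG}. Using the local lemma, they proved that for fixed $p$ and $q$,
\begin{equation}\label{eq:LLL}
f(n,p,q)=O\Big(n^{\frac{p-2}{\binom p2-q+1}}\Big).
\end{equation}
Apart from special cases, this has only been improved by logarithmic factors, see \cite{BDLP}.

The central theme of \cite{EG} is to find, for a given $p$, the values of $q$ at which the growth rate of $f(n,p,q)$ changes. Erd\H os and Gy\'arf\'as showed that the function becomes linear at $q=\binom p2-p+3$ and quadratic at $q=\binom p2-\lfloor p/2\rfloor+2$. They also showed that it is polynomial at $q=p$, and Conlon, Fox, Lee and Sudakov \cite{CFLS} proved that it is subpolynomial at $q=p-1$.

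For a general power $n^{\alpha}$, the bound \eqref{eq:LLL} shows that the threshold cannot be much below $\binom p2-p/\alpha$, and the problem is to prove a matching lower bound on $f$. For $\alpha=1/m$ one can pass repeatedly to monochromatic neighbourhoods, as in \cite{EG}. Pohoata and Sheffer \cite{PS} introduced the colour energy method and used it to settle the case $\alpha=1+1/m$ up to an additive constant. Fish, Pohoata and Sheffer \cite{FPS} and Balogh, English, Heath and Krueger \cite{BEHK} developed this method further. They obtained lower bounds for other families of pairs $(p,q)$ from the Tur\'an numbers of cycles, theta graphs and subdivisions. To our knowledge, the threshold for a general $\alpha$ was not known even up to an error of $o(p)$.

Our first result locates all these thresholds. We state it for the complete $k$-uniform hypergraph, for which the corresponding function $f_k(n,p,q)$ was considered in \cite{grid}; thus $f=f_2$. For $p\ge 2k$ and $0<\alpha\le k$, let $q_k(p,\alpha)$ be the least $q$ such that $f_k(n,p,q)=\Omega(n^\alpha)$ as $n\to\infty$. It exists because $f_k(n,p,\binom pk)=\binom nk$.

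\begin{theorem}\label{thm:threshold}
Let $k\ge2$ and $p\ge 2k$. For every rational $0<\alpha\le k$,
$$q_k(p,\alpha)=\binom pk-\frac p\alpha+O_{k,\alpha}(1).$$
For every real $0<\alpha\le k$, the same formula holds with error term $O_{k,\alpha}(\sqrt p)$.
\end{theorem}

One can also fix $p$ and $q$ and ask for the exponent of $n$. The next theorem shows that the exponent in \eqref{eq:LLL}, capped at $2$, is correct up to a factor $1+o(1)$ whenever $p\to\infty$ and $\binom p2-q=o(p^2)$.

\begin{theorem}\label{thm:exponent}
For every $k\ge2$ there is a constant $A=A(k)$ with the following property. Fix $p\ge k$ and $1\le q\le\binom pk$, and write
$$R=\binom pk-q,\qquad \gamma=\min\Big\{k,\frac p{R+1}\Big\},\qquad \delta=A\Big(\frac1{\sqrt p}+\frac R{p^2}\Big).$$
Then $\Omega(n^{(1-\delta)\gamma})\le f_k(n,p,q)\le O(n^{\gamma})$ as $n\to\infty$.
\end{theorem}

Our method also applies when $p$ grows with $n$. In this range the answer contains a polynomial factor in $p$, which we determine as well. Logarithms are natural unless a base is shown.

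\begin{theorem}\label{thm:large}
Let $k\ge2$ and $\beta>0$, let $n$ be sufficiently large, and let $(\log n)^{40k}\le p\le n/(\log n)^{40k}$. Put $\Phi=\min\{n^k,\,p^{2k-1}(n/p)^{1/\beta}\}$. Then
$$\frac{\Phi}{(\log n)^{40k}}\le f_k\Big(n,p,\binom pk-\lfloor\beta p\rfloor\Big)\le O_{k,\beta}(\Phi).$$
\end{theorem}

The key idea comes from the work of Janzer, Sudakov and Tomon \cite{JST} on regular subgraphs of linear hypergraphs. They count large collections of disjoint objects, use the pigeonhole principle to find many collections with the same footprint on the vertex set, and combine these collections. Our objects are trees whose edges are pairs of equally coloured edges, and the footprint of a collection is its set of roots.

Two further ingredients are borrowed. Pairs of equally coloured edges are the basis of the colour energy method \cite{PS}. Our trees are a hypergraph form of the balanced rooted trees of Bukh and Conlon \cite{BC}. Unions of such trees were used in \cite{JSTsmall} to find small subgraphs of large average degree, a result extended to hypergraphs by Kuang and Wang \cite{KW}. These results do not apply directly here, because $j$ edges of one colour form $\binom j2$ pairs but save only $j-1$ colours.

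\subsection{Distinct distances}

Erd\H os \cite{Erd86} asked for the minimum number of distinct distances among $n$ points in the plane, given that every $p$ of them determine at least $q$ distances; see also \cite{FoxPS,PS,FPS}. Colouring each pair of points by its distance gives a $(p,q)$-colouring, so Theorem \ref{thm:threshold} has the following consequence.

\begin{corollary}
For every rational $1<\alpha\le2$ there is a constant $c$ such that the following holds for each fixed $p\ge4$. If every $p$ points of an $n$-point set determine at least $\binom p2-p/\alpha+c$ distances, then the set determines $\Omega(n^\alpha)$ distances.
\end{corollary}

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} contains the upper bound and two elementary lemmas. In Section \ref{sec:main} we prove a general lower bound, from which the three theorems are deduced in Section \ref{sec:deduce}. Section \ref{sec:remarks} discusses what remains open.

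\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge 2$, and a \emph{colouring} is a colouring of the $k$-subsets of $[n]$, which we call edges. For $W\subset[n]$, the number of \emph{repetitions} in $W$ is
$$\rep(W)=\binom{|W|}k-(\text{number of colours on the edges inside }W).$$
Adding vertices to $W$ cannot decrease $\rep(W)$. A colouring is a $(p,q)$-colouring exactly when every $p$-set has at most $\binom pk-q$ repetitions.

All the upper bounds that we need follow from a standard first moment calculation.

\begin{lemma}\label{lem:upper}
Let $k\le p\le n$, let $1\le q\le\binom pk$ and put $r=\binom pk-q+1$. Then
$$f_k(n,p,q)\le 1+\frac{e\,p^{2k}}r\Big(\frac{en}p\Big)^{p/r}.$$
\end{lemma}

\begin{proof}
Colour the edges independently and uniformly with $C$ colours. Suppose that a $p$-set has at least $r$ repetitions. In each colour, pair one of its edges with all the others. This gives $r$ monochromatic pairs which, viewed as a graph on the set of edges, contain no cycle. A fixed acyclic set of $r$ pairs consists of monochromatic pairs with probability $C^{-r}$. Hence the expected number of $p$-sets with at least $r$ repetitions is at most
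$$\binom np\binom{p^{2k}}rC^{-r}\le\Big(\frac{en}p\Big)^p\Big(\frac{e\,p^{2k}}{rC}\Big)^r.$$
This is less than $1$ if $C>\frac{e\,p^{2k}}r(\frac{en}p)^{p/r}$.
\end{proof}

The next lemma is the usual way of finding a spread subfamily, familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}\label{lem:spread}
Let $0<\varepsilon<1$ and $\varepsilon^kh\ge2$. Every set of $h$ edges contains a subset $\Gamma$ with $|\Gamma|\ge\varepsilon^kh$ for which there is a vertex set $T$ with the following properties: $|T|\le k-1$, every edge of $\Gamma$ contains $T$, and every vertex outside $T$ lies in at most $\varepsilon|\Gamma|$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
Let $d(T)$ be the number of the given edges which contain $T$. Choose $T$ maximizing $\varepsilon^{-|T|}d(T)$, and let $\Gamma$ consist of the given edges containing $T$. Comparison with the empty set gives $|T|\le k$ and $|\Gamma|\ge\varepsilon^{|T|}h\ge\varepsilon^kh\ge2$, so in fact $|T|\le k-1$. Comparison with $T\cup\{x\}$ gives the last property.
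\end{proof}

Finally, we describe the shape of our trees. The construction is modelled on that of Bukh and Conlon \cite{BC}.

\begin{lemma}\label{lem:shape}
Let $a,b$ be coprime positive integers with $\alpha=a/b\le k$. There are sets $S_1,\dots,S_b$ with union $[a]$ such that
\begin{enumerate}
\item[(i)] $|S_i|\le k+1$ for every $i$;
\item[(ii)] for $i\ge2$, the set $S_i$ has exactly one element $s_i$ in $S_1\cup\dots\cup S_{i-1}$;
\item[(iii)] every $P\subset[a]$ intersects at least $|P|/\alpha$ of the sets $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i$ be the set of $j\in[a]$ for which the open intervals $(j-1,j)$ and $J_i=((i-1)\alpha,i\alpha)$ intersect. As $J_i$ has length at most $k$, (i) holds. For $2\le i\le b$ the number $(i-1)\alpha$ is not an integer. The unit interval containing it is the only one which meets both $J_i$ and an earlier $J_{i'}$, giving (ii). The unit intervals indexed by $P$ have total length $|P|$. Up to finitely many points they are covered by the intervals $J_i$ that meet them, and each $J_i$ has length $\alpha$. This gives (iii).
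\end{proof}

\section{Small sets with many repetitions}\label{sec:main}

In this section we prove the following proposition. The parameter $t$ is the size of the collections that we count; for fixed $p$ we will take $t=1$.

\begin{proposition}\label{prop:main}
For every $k\ge2$ there is $L_0=L_0(k)$ such that the following holds. Let $a,b,t,p,n$ be positive integers, write $\alpha=a/b$ and $L=p/t$, and suppose that $\alpha\le k$, $L\ge\max\{L_0,4kb\}$ and $n\ge L^4t$. Let $C$ be a real number with
\begin{equation}\label{eq:C}
L^4t\le C\le L^{-4k-10}\min\big\{n^k,\;t^{2k-1}(n/t)^\alpha\big\}.
\end{equation}
Then every colouring with at most $C$ colours has a set of $p$ vertices with at least $(p-3kbt)/\alpha$ repetitions.
\end{proposition}

We first give an outline. In Section \ref{sec:links} we choose a well-distributed family of monochromatic pairs of edges, called links. We join $b$ links into a tree which has $a$ inner vertices, and call its other vertices roots. If a set already contains the roots of a tree, then adding the missing inner vertices creates at least $1/\alpha$ repetitions per vertex. It is therefore enough to find a small set $Z$ such that the trees rooted in $Z$ cover many vertices.

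To do so, in Section \ref{sec:forests} we count collections of $t$ disjoint trees and find many of them with the same set $Z$ of roots. In Section \ref{sec:combine} we show that so many collections cannot fit into $p$ vertices, unless those vertices already have the required number of repetitions.

For the rest of the section, fix parameters and a colouring as in the proposition. Cancelling a common factor of $a$ and $b$ preserves the hypotheses and strengthens the conclusion, so we assume that $a$ and $b$ are coprime. We use without further comment that $L$ is sufficiently large in terms of $k$.

\subsection{Monochromatic pairs}\label{sec:links}

Let $\varepsilon=L^{-4}$ and $h=\lfloor\binom nk/(2C)\rfloor$. By \eqref{eq:C},
$$L^{4k+9}\le\frac{n^k}{LC}\le h\le\frac{n^k}C.$$
As long as some colour has $h$ uncovered edges, apply Lemma \ref{lem:spread} to $h$ of them and declare the edges of the resulting set $\Gamma$ covered. We call $\Gamma$ a \emph{bundle} and the associated set $T$ its \emph{kernel}. At the end, the bundles are disjoint and monochromatic, their sizes lie between $\varepsilon^kh$ and $h$, and they cover at least $\binom nk-Ch\ge\frac12\binom nk$ edges.

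There are $k$ possible sizes of the kernel and at most $4k\log_2L+1$ dyadic ranges for the size of a bundle. Hence there are $0\le j\le k-1$ and a real number $g$ with
\begin{equation}\label{eq:g}
\frac{n^k}{L^{4k+1}C}\le g\le\frac{n^k}C
\end{equation}
such that the bundles with kernel of size $j$ and with size in $[g,2g)$ cover at least $n^k/L$ edges. We discard all other bundles.

\begin{definition}
A \emph{link} is an unordered pair $\{E,E'\}$ of edges from the same bundle such that $E\cap E'$ is the kernel of that bundle. Its \emph{support} is $E\cup E'$. A link \emph{contains} a vertex if its support does.
\end{definition}

Every support has size $m=2k-j$, where $k+1\le m\le2k$. Let $\Lambda$ be the number of links.

\begin{lemma}\label{lem:links}
We have $\Lambda\ge gn^k/(4L)$. Every vertex is contained in at most $2gn^{k-1}$ links, and every two distinct vertices are together contained in at most $4gn^{k-1}/L^4$ links.
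\end{lemma}

\begin{proof}
Let $E$ be an edge of a bundle $\Gamma$ with kernel $T$. At most $k\varepsilon|\Gamma|\le|\Gamma|/2$ edges of $\Gamma$ meet $E\setminus T$, so $E$ belongs to at least $g/2$ links. Summing over at least $n^k/L$ edges gives the first claim.

A link containing $x$ can be written as $\{E,E'\}$ with $x\in E$. There are at most $n^{k-1}$ choices for $E$ and then at most $2g$ choices for $E'$, which gives the second claim. Suppose that the link also contains $z\ne x$. If $z\in E$, there are at most $n^{k-2}$ choices for $E$. If $z\notin E$, then $z$ is outside the kernel, so there are at most $2\varepsilon g$ choices for $E'$. The total is at most $2gn^{k-2}+2\varepsilon gn^{k-1}\le4gn^{k-1}/L^4$, as $n\ge L^4$.
\end{proof}

\subsection{Many forests with the same roots}\label{sec:forests}

Fix sets $S_1,\dots,S_b$ and elements $s_2,\dots,s_b$ as in Lemma \ref{lem:shape}.

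\begin{definition}
A \emph{tree} is a sequence of $b$ links, with supports $U_1,\dots,U_b$, that can be built by the following process, which also defines an injection $\phi:[a]\to[n]$. The first link is arbitrary. For $i\ge2$, the $i$th link must satisfy
$$U_i\cap(U_1\cup\dots\cup U_{i-1})=\{\phi(s_i)\}.$$
Once the $i$th link is chosen, $\phi$ maps the elements of $S_i\setminus(S_1\cup\dots\cup S_{i-1})$, in increasing order, to the smallest vertices of $U_i\setminus(U_1\cup\dots\cup U_{i-1})$.

The vertices in $\phi([a])$ are the \emph{inner vertices} of the tree, and the other vertices of $U_1\cup\dots\cup U_b$ are its \emph{roots}. A \emph{forest} is a set of $t$ vertex-disjoint trees, no two of which use links from the same bundle.
\end{definition}

There is always room to define $\phi$, since $|S_i|\le k+1\le m$. The sequence of links determines $\phi$, and $\phi(S_i)\subset U_i$ for every $i$. Two supports in a tree share at most one vertex. As $k\ge2$, it follows that the $2b$ edges of a tree are distinct. A tree has $(m-1)b+1\le 2kb\le L$ vertices, and the number $\ell$ of its roots satisfies
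\begin{equation}\label{eq:ell}
1\le\ell=(m-1)b+1-a\le(2k-1)b+1-a\le2kb.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\Delta=n^{2k-1}/(L^{4k+3}C)$. There are at least $(n\Delta^b/t)^t$ forests.
\end{lemma}

\begin{proof}
We choose the trees one at a time. It suffices to show that there are always at least $n\Delta^b$ choices for the next one, since each forest is obtained at most $t!\le t^t$ times.

The trees chosen so far use at most $Lt$ vertices and at most $Lt$ bundles. A bundle has at most $2g^2$ links. By Lemma \ref{lem:links}, the number of links which contain a used vertex or belong to a used bundle is at most
$$Lt\cdot2gn^{k-1}+Lt\cdot2g^2\le\frac{4gn^k}{L^3}\le\frac\Lambda2.$$
Here we used $t\le n/L^4$ and $tg\le tn^k/C\le n^k/L^4$. Delete all these links.

Put $D=\Lambda/(4n)\ge gn^{k-1}/(16L)$. As long as some vertex is contained in at least one but fewer than $D$ of the remaining links, delete the links containing it. This removes at most $nD=\Lambda/4$ links. We are left with at least $nD$ links, and every vertex contained in one of them is contained in at least $D$.

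We build the next tree from these links. There are at least $nD$ choices for the first link. For $i\ge2$, at least $D$ links contain $\phi(s_i)$. By Lemma \ref{lem:links}, at most $L\cdot4gn^{k-1}/L^4\le D/2$ of them contain another vertex of $U_1\cup\dots\cup U_{i-1}$. So there are at least $n(D/2)^b$ choices for the tree. Finally, \eqref{eq:g} gives $D/2\ge gn^{k-1}/(32L)\ge\Delta$.
\end{proof}

The next step is the pigeonhole argument of \cite{JST}. It is important that we record only the set of roots, and not the tree to which each root belongs. This is the source of the factor $t^{2k-1}$ in \eqref{eq:C}.

\begin{lemma}\label{lem:pigeon}
There is a set $Z$ of at most $2kbt$ vertices which is the set of roots of at least $L^{6bt}$ forests.
\end{lemma}

\begin{proof}
Every forest has exactly $\ell t\le 2kbt$ roots, and $\binom n{\ell t}\le(en/t)^{\ell t}$. By Lemma \ref{lem:count} and \eqref{eq:ell}, some set is the set of roots of at least
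$$\Big(e^{-\ell}\Delta^b(n/t)^{1-\ell}\Big)^t\ge\Big(e^{-2k}\Delta\,(n/t)^{\alpha-2k+1}\Big)^{bt}=\Big(\frac{t^{2k-1}(n/t)^\alpha}{e^{2k}L^{4k+3}C}\Big)^{bt}$$
forests. By \eqref{eq:C}, the last expression is at least $(e^{-2k}L^7)^{bt}\ge L^{6bt}$.
\end{proof}

\subsection{Combining the forests}\label{sec:combine}

We need two estimates on repetitions. The first says that a set with few repetitions contains few forests.

\begin{lemma}\label{lem:few}
If $\rep(W)\le bp$, then at most $L^{5bt}$ forests have all their vertices in $W$.
\end{lemma}

\begin{proof}
At most $2\rep(W)\le2bp$ edges inside $W$ share their colour with another edge inside $W$. A forest in $W$ uses $2bt$ distinct edges of this kind, so there are at most $\binom{2bp}{2bt}\le(eL)^{2bt}$ possibilities for its set of edges.

Each bundle is used by at most one tree, so it contains at most $2b$ of these edges. Hence there are at most $(2b)^{2bt}$ ways to pair the edges into links. The links determine how they are divided among the trees, since the trees are the connected components of the hypergraph of supports. Finally, there are at most $(b!)^t\le b^{bt}$ ways to order the links within the trees. As $b\le L/8$, the total is at most $(4e^2L^2b^3)^{bt}\le L^{5bt}$.
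\end{proof}

The second says that a tree pays for each vertex that it adds. It is the analogue for repetitions of the lemma on unions of balanced trees in \cite{BC}.

\begin{lemma}\label{lem:add}
Suppose that $W$ contains all the roots of a tree, and let $P$ be the set of inner vertices of this tree outside $W$. Then $\rep(W\cup P)\ge\rep(W)+|P|/\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape}(iii), at least $|P|/\alpha$ links of the tree contain a vertex of $P$. In each of them, mark one edge which meets $P$. The marked edges are distinct, and they lie inside $W\cup P$ but not inside $W$. The colour of a marked edge also appears on the other edge of its link, which is unmarked and lies inside $W\cup P$. Therefore, when we pass from $W$ to $W\cup P$, the number of new colours is at most the number of new unmarked edges. So $\rep$ increases by at least the number of marked edges.
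\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $Z$ be given by Lemma \ref{lem:pigeon}, and note that $|Z|\le2kbt\le p$. List all trees that occur in forests with root set $Z$. Starting with $W=Z$, go through the list and add the inner vertices of each tree to $W$, stopping if this would make $|W|$ larger than $p$. By Lemma \ref{lem:add}, we always have $\rep(W)\ge(|W|-|Z|)/\alpha$.

If we stop before the end of the list, then $|W|>p-a\ge p-kbt$, so $\rep(W)\ge(p-3kbt)/\alpha$. Otherwise $W$ contains at least $L^{6bt}$ forests, and Lemma \ref{lem:few} gives $\rep(W)>bp\ge p/\alpha$. In both cases $|W|\le p$, and any $p$-set containing $W$ has the required number of repetitions.
\end{proof}

\section{Proofs of the main results}\label{sec:deduce}

We first record what Proposition \ref{prop:main} gives for fixed $p$. Take $t=1$ and $C=p^{-4k-10}n^{a/b}$, so that $L=p$ and the conditions involving $n$ hold once $n$ is large. We obtain the following.

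\begin{corollary}\label{cor:fixed}
Let $a,b,p,q$ be fixed positive integers with $a\le kb$, $p\ge\max\{L_0,4kb\}$ and $q\le\binom pk$. If $\binom pk-q<(p-3kb)b/a$, then $f_k(n,p,q)=\Omega(n^{a/b})$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
If $q\le\binom pk-p/\alpha$, then $r=\binom pk-q+1>p/\alpha$, and Lemma \ref{lem:upper} gives $f_k(n,p,q)=O(n^{p/r})=o(n^\alpha)$. Hence $q_k(p,\alpha)>\binom pk-p/\alpha$.

For the other direction we may assume that $p$ is large in terms of $k$ and $\alpha$. If $\alpha=a/b$ is rational, Corollary \ref{cor:fixed} gives
$$q_k(p,\alpha)\le\binom pk-\frac{p-3kb}\alpha+1.$$
For real $\alpha$, take $b=\lceil\sqrt p\rceil$ and $a=\lceil\alpha b\rceil\le kb$. Then $\alpha\le a/b\le\alpha+p^{-1/2}$, so $(p-3kb)b/a\ge p/\alpha-O_{k,\alpha}(\sqrt p)$. The claim follows from Corollary \ref{cor:fixed} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
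The upper bound follows from Lemma \ref{lem:upper} and the trivial bound $\binom nk$. For the lower bound, let $A=\max\{72k,L_0\}$. We may assume that $\delta<1$, and hence that $p>A^2$. Put
$$\rho=1/\gamma,\qquad a=\lceil\sqrt p/\rho\rceil,\qquad b=\lceil a\rho(1+\delta/2)\rceil.$$
Then $a/b\le\gamma\le k$ and $\sqrt p\le a\rho\le\sqrt p+\rho$. Since $\rho\le2+R/p$, we have
$$\frac bp\le\frac{2(\sqrt p+\rho)}p\le\frac{6\delta}A\le\frac\delta{12k}.$$
In particular $p\ge4kb$. Moreover,
$$(p-3kb)\frac ba\ge\rho p\Big(1-\frac\delta4\Big)\Big(1+\frac\delta2\Big)\ge\rho p\ge R+1.$$
So Corollary \ref{cor:fixed} gives $f_k(n,p,q)=\Omega(n^{a/b})$. Finally, $b/a\le\rho(1+\delta/2+p^{-1/2})\le\rho(1+\delta)$, whence $a/b\ge(1-\delta)\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The upper bound follows from Lemma \ref{lem:upper}, in which $r=\lfloor\beta p\rfloor+1\ge\beta p$, and the trivial bound $\binom nk$.

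For the lower bound we may assume that $\beta\ge1/k$. Indeed, $\Phi=n^k$ for all $\beta\le1/k$, and decreasing $\beta$ cannot decrease the number of colours needed. Put
$$a=\lceil\log n\rceil,\qquad b=\lceil\beta a\rceil+1,\qquad t=\lfloor p/a^3\rfloor,\qquad L=p/t,\qquad C=\Phi/L^{6k+10}.$$
Then $a^3\le L\le2a^3$, so $L\ge\max\{L_0,4kb\}$ and $L^4t=L^3p\le n$ for large $n$. Since $\beta+1/a\le b/a\le\beta+2/a$, the number $\alpha=a/b$ satisfies $1/\beta-2k^2/a\le\alpha\le k$. Therefore
$$t^{2k-1}(n/t)^\alpha\ge L^{-2k+1}p^{2k-1}\cdot e^{-2k^2}(n/p)^{1/\beta}\ge L^{-2k}\Phi.$$
This gives the upper bound on $C$ in \eqref{eq:C}. The lower bound holds because $\Phi\ge p^2$ and $p\ge(\log n)^{40k}\ge L^{6k+13}$.

By Proposition \ref{prop:main}, every colouring with at most $C$ colours has a $p$-set whose number of repetitions is at least
$$p\Big(1-\frac{3kb}L\Big)\Big(\beta+\frac1a\Big)>\beta p,$$
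where we used $b/L=O_\beta(a^{-2})$. Hence $f_k(n,p,\binom pk-\lfloor\beta p\rfloor)>C\ge\Phi/(\log n)^{40k}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:threshold} does not give the exact value of the threshold. For $\alpha=a/b$ our error term is $O_k(b/\alpha)$, and it comes from the vertices spent on the roots of a single tree. It would be interesting to decide whether the error is bounded for irrational $\alpha$ as well.

Theorem \ref{thm:exponent} gives no information when $\binom pk-q$ is a large enough constant multiple of $p^2$, since then the roots no longer fit into a small part of the $p$-set. For graphs with $p\le q\le(1-c)\binom p2$, the bounds of Erd\H os and Gy\'arf\'as already determine the exponent up to a factor depending on $c$, and finding the correct factor remains open. For $k\ge3$, we do not know whether the conclusion that the exponent is $(1-o(1))\gamma$ extends to the whole range $\binom pk-q=o(p^k)$.

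\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021).

\bibitem{BEHK} J. Balogh, S. English, E. Heath and R. A. Krueger. Lower bounds on the Erd\H os--Gy\'arf\'as problem via color energy graphs. \emph{J. Graph Theory} 103 (2023).

\bibitem{BDLP} P. Bennett, M. Delcourt, L. Li and L. Postle. On generalized Ramsey numbers in the non-integral regime. Preprint, 2022.

\bibitem{BC} B. Bukh and D. Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov. The Erd\H os--Gy\'arf\'as problem on generalized Ramsey numbers. \emph{Proc. London Math. Soc.} 110 (2015).

\bibitem{grid} D. Conlon, J. Fox, C. Lee and B. Sudakov. On the grid Ramsey problem and related questions. \emph{Int. Math. Res. Not.} (2015).

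\bibitem{Erd75} P. Erd\H os. Problems and results on finite and infinite graphs. In \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975.

\bibitem{Erd86} P. Erd\H os. On some metric and combinatorial geometric problems. \emph{Discrete Math.} 60 (1986).

\bibitem{EG} P. Erd\H os and A. Gy\'arf\'as. A variant of the classical Ramsey problem. \emph{Combinatorica} 17 (1997).

\bibitem{FPS} S. Fish, C. Pohoata and A. Sheffer. Local properties via color energy graphs and forbidden configurations. \emph{SIAM J. Discrete Math.} 34 (2020).

\bibitem{FoxPS} J. Fox, J. Pach and A. Suk. More distinct distances under local conditions. \emph{Combinatorica} 38 (2018).

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon. Regular subgraphs of linear hypergraphs. arXiv preprint, 2022.

\bibitem{JSTsmall} O. Janzer, B. Sudakov and I. Tomon. Small subgraphs with large average degree. arXiv:2207.02170.

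\bibitem{KW} P. Kuang and Y. Wang. A phase transition for small dense subhypergraphs. arXiv:2609.23720.

\bibitem{PS} C. Pohoata and A. Sheffer. Local properties in colored graphs, distinct distances, and difference sets. \emph{Combinatorica} 39 (2019).

\end{thebibliography}

\end{document}
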